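\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf The Greedy Prime-Sum Sequence}\bigskip\\

{\bf Abstract}
\end{center}

The greedy prime-sum sequence starts with $a(1)=1$, and $a(n+1)$ is the
least unused positive integer whose sum with $a(n)$ is prime.
Kamenetsky asked in 2009 whether every positive integer occurs in it.
We prove that this is so, and that $a(n)=n+O(n^{5/8+\varepsilon})$ for
every $\varepsilon>0$. Both results are unconditional and hold after an
arbitrary finite initial segment. Any bound for $a(n)-n$ also bounds the
gaps between primes, and the true size of the error remains unknown.

\section{Introduction}

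Put $a(1)=1$, and for $n\ge1$ let $a(n+1)$ be the least positive integer
outside $\{a(1),\dots,a(n)\}$ such that $a(n)+a(n+1)$ is prime.
This is sequence A055265 of [OEIS]. It begins
$$
\begin{array}{rrrrrrrrrrr}
1&2&3&4&7&6&5&8&9&10&\\
13&16&15&14&17&12&11&18&19&22&\\
21&20&23&24&29&30&31&28&25&34&\cdots
\end{array}
$$
The entry records a question of Dmitry Kamenetsky from 2009: does every
positive integer occur? It also records the reply of Robert G. Wilson~v
that this is almost certain on probabilistic grounds. We know of no
earlier proof, and of no earlier asymptotic formula for $a(n)$.

The difficulty is that the rule never looks ahead. A skipped number $m$
can only be collected from a term of the form $p-m$ with $p$ prime.
These numbers have density zero, and they might all be skipped as well.

More is known when one is free to choose the ordering. Filz asked whether
$1,\dots,2n$ can always be placed around a circle with all adjacent sums
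prime [Filz 1982]. This was proved for infinitely many $n$ in
[Chen et al.\ 2021] and for all large $n$ in [She 2026]. A two-sided
ordering of all positive integers with prime adjacent sums is constructed
in [Shang et al.\ 2025]. These results do not apply to the greedy
ordering. Surjectivity is known for several greedy sequences defined by
common divisors, including the EKG sequence [Lagarias et al.\ 2002] and
the Yellowstone permutation [Applegate et al.\ 2015]. We use two
techniques from [Lagarias et al.\ 2002]. One is the observation that a
number which never occurs is eligible only finitely often. The other is
to compare entries into a range of values with exits from it, and to
combine such counts with a sieve.

Section 2 answers Kamenetsky's question by a short argument. The rest of
the paper is independent of that argument, and proves the stronger
statement
$$a(n)=n+O(n^{5/8+\varepsilon}).$$
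Section 3 collects the facts about prime sums that are needed. Section 4
bounds the number of terms that arrive very early or very late, and
Section 5 proves the asymptotic formula. Section 6 treats other initial
segments and explains how a recent preprint lowers $5/8$ to $3/5$.

\section{Every positive integer occurs}

Call two positive integers {\em neighbors} if their sum is prime, and
write $\Gamma(X)$ for the set of integers with a neighbor in $X$.
Let $A_n=\{a(1),\dots,a(n)\}$, with $A_0=\emptyset$, and call $a(n+1)$
the {\em successor} of $a(n)$. The terms alternate in parity, distinct
terms have distinct successors, and
\begin{equation}\label{greedy}
a(n+1)\le y\quad\text{whenever $y\notin A_n$ is a neighbor of $a(n)$.}
\end{equation}

Let $\Lambda$ be the von Mangoldt function. A theorem of Lavrik
([Lavrik 1961]; see also [Mikawa 1992, \S1]) says that for every $A>0$,
\begin{equation}\label{lavrik}
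\sum_{\substack{0<h\le x\\ h\text{ even}}}
\Bigl|\sum_{n\le x-h}\Lambda(n)\Lambda(n+h)-\mathfrak S(h)(x-h)\Bigr|
\ll_A\frac{x^2}{\log^A x}.
\end{equation}
Here $\mathfrak S(h)$ is the singular series for prime pairs, which
exceeds $1$ for even $h$.

\begin{lemma}\label{Ldiff}
Fix $p_0$, and let $T=X/\log^2X$. For all but $O(T)$ even $h\in(0,X]$
there is a prime $p\in(p_0,2T]$ such that $p+h$ is prime.
\end{lemma}

\begin{proof}
Cover $(0,X]$ by $O(\log^2X)$ intervals $(x-2T,x-T]$, with
$x=2T,3T,\dots$. If $h$ in such an interval has no suitable $p$, then the
inner sum in \eqref{lavrik} is $O(X^{1/2}\log^2X)$, so $h$ contributes at
least $T/2$ to the left side. Taking $A=6$, we find $O(X/\log^4X)$ such
$h$ in each interval.
\end{proof}

\begin{lemma}\label{Lmiss}
If $m$ never occurs, then only $O(X/\log^2X)$ terms of size at most $X$
have the same parity as $m$.
\end{lemma}

\begin{proof}
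By \eqref{greedy}, at most $m$ terms are neighbors of $m$. So there is a
$p_0>m$ such that $p-m$ never occurs when $p>p_0$ is prime.
Suppose that $a(n)=m+h$, with $h$ and $p$ as in Lemma \ref{Ldiff}.
Then $p-m$ is an unused neighbor of $a(n)$, and $a(n+1)\le2T$.
This happens at most $2T$ times, and only $O(T)$ other integers up to $X$
have the parity of $m$.
\end{proof}

\begin{theorem}\label{T1}
Every positive integer occurs exactly once in the sequence.
\end{theorem}

\begin{proof}
Suppose that $m$ never occurs. A large integer $y$ has $\gg y/\log y$
neighbors smaller than itself, one for each prime in $(y,2y)$.
If $y$ is a large term of parity opposite to $m$, Lemma \ref{Lmiss} shows
that one of these neighbors never occurs. The successor of $y$ is
therefore smaller than $y$, and it has the parity of $m$. Applying
Lemma \ref{Lmiss} to these successors, we see that there are only
$O(X/\log^2X)$ terms of either parity up to $X$.

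It follows in the same way that {\em every} large term has a smaller
successor. Then the sequence is bounded, which is impossible because its
terms are distinct.
\end{proof}

\section{Sets with prime sums}

Fix $5/8<\kappa<1$ and let $Z$ be large. Intervals are intervals of
integers. We use the following known results.

\medskip\noindent(F1) An interval of length $L\ge Z^\kappa$ in $[1,2Z]$
contains $\asymp L/\log Z$ primes. This needs only $\kappa>7/12$
[Huxley 1972].

\medskip\noindent(F2) For $h\ge1$, an interval of length $L\ge2$ contains
$\ll(h/\varphi(h))L/\log^2L$ primes $p$ for which $p+h$ is prime
[Halberstam and Richert 1974, Ch.~2].

\medskip\noindent(F3) Let $z=\exp((\log x)^{1/10})$. Let
$\Lambda^\sharp(n)=\prod_{p<z}(1-1/p)^{-1}$ if $n$ has no prime factor
below $z$, and $\Lambda^\sharp(n)=0$ otherwise. If $\eta>0$ is fixed and
$x^{5/8+\eta}\le H\le x^{1-\eta}$, then
$$\sup_{\alpha\in\mathbb R}\Bigl|\sum_{x<n\le x+H}
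(\Lambda(n)-\Lambda^\sharp(n))e^{2\pi i\alpha n}\Bigr|=o(H)
\qquad(x\to\infty)$$
[Matom\"aki et al.\ 2023, Theorem 1.1(ii)].

\medskip
The methods of this section are standard. The first lemma uses the second
moment argument of [Romanoff 1934]. Related estimates for the whole
interval $[1,2n]$, and the spectrum used in Lemma \ref{Lclass}, appear in
[She 2026].

\begin{lemma}\label{Lsieve}
Let $X\subseteq[1,Z]$ lie in an interval of length $M$, and let
$J\subseteq[1,Z]$ be an interval of length $L\ge Z^\kappa$. Then
$$|X|\ll M\Bigl(\frac{|\Gamma(X)\cap J|}{L}\Bigr)^{10}+\log Z.$$
\end{lemma}

\begin{proof}
Assume $|X|\ge\log Z$, and let $d(y)$ count the neighbors of $y$ in $X$.
By (F1), $\sum_{y\in J}d(y)\asymp|X|L/\log Z$. By (F2),
$$\sum_{y\in J}d(y)^2\ll\frac{|X|L}{\log Z}
+\frac{L}{\log^2Z}\sum_{\substack{x,x'\in X\\x>x'}}
\frac{x-x'}{\varphi(x-x')}
\ll\frac{|X|^2L}{\log^2Z}\Bigl(\frac M{|X|}\Bigr)^{1/10}.$$
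The last step uses H\"older's inequality in $x'$ and the elementary bound
$\sum_{h\le M}(h/\varphi(h))^{10}\ll M$. Cauchy's inequality now gives
$|\Gamma(X)\cap J|\gg L(|X|/M)^{1/10}$.
\end{proof}

Let $Q$ be the product of the primes up to $w$, where $w\ge3$.
A {\em class} is a residue class modulo $Q$. Classes $r,s$ are
{\em adjacent}, written $r\sim s$, if $\gcd(r+s,Q)=1$.

\begin{lemma}\label{Lmix}
Let $\delta>0$ be sufficiently small, let $w=\delta^{-5}$, and let $Z$ be
large in terms of $\delta$ and $\kappa$. Let $I,J\subseteq[1,Z]$ be
intervals of length $\ell\ge Z^\kappa$. Suppose that $X\subseteq I$ lies
in a class $r$, that $Y\subseteq J$ lies in a class $s\sim r$, and that
$|X|,|Y|\ge\delta\ell/Q$. Then $X+Y$ contains a prime.
\end{lemma}

\begin{proof}
Choose $5/8<\kappa'<\kappa$ and put $M=\lfloor Z^{\kappa'}\rfloor$.
Cut $I$ and $J$ into pieces of length $QM$. Discarding incomplete pieces
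and pieces that meet $[1,Z^\kappa/\log Z]$ loses $o(\ell)$ integers.
So we may replace each of $X,Y$ by a subset of size at least $\delta M/2$
lying in one remaining piece. Then $X+Y$ lies in an interval of length
$2QM$ to which (F3) applies. Fourier inversion, Cauchy's inequality and
Parseval's identity give
\begin{equation}\label{fourier}
\sum_{x\in X,\,y\in Y}(\Lambda-\Lambda^\sharp)(x+y)
=o(M)\sqrt{|X||Y|}=o(M^2).
\end{equation}

Put $g=(\varphi(Q)/Q)\Lambda^\sharp$, and let $P\supseteq Y$ be the set
of $M$ integers of class $s$ in the piece containing $Y$. Since
$z=M^{o(1)}$, we may apply the fundamental lemma of the sieve
[Halberstam and Richert 1974, Theorem 2.5] to the primes in $(w,z)$.
Uniformly for distinct $x,x'\in X$, it gives
\begin{align*}
\sum_{y\in P}g(x+y)&=(1+o(1))M,\\
\sum_{y\in P}g(x+y)g(x'+y)&\le(1+o(1))M
\prod_{p>w,\ p\mid x-x'}\frac p{p-1}.
\end{align*}
For $x=x'$ the second sum is $O(M\log^2Z)$. Each difference $x-x'$ has
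the form $Qh$ with $|h|<M$, each $h$ arises at most $M$ times, and
$$\sum_{1\le h\le M}\Bigl(\prod_{p>w,\ p\mid h}\frac p{p-1}-1\Bigr)
\le M\Bigl(\prod_{p>w}\Bigl(1+\frac1{p(p-1)}\Bigr)-1\Bigr)\ll\frac Mw.$$
Expanding the square, we obtain for large $Z$
$$\sum_{y\in P}\Bigl(\sum_{x\in X}(g(x+y)-1)\Bigr)^2\ll\frac{M^3}w,$$
with an absolute constant. By Cauchy's inequality,
$$\sum_{x\in X,\,y\in Y}g(x+y)\ge|X||Y|-O(\delta^{5/2}M^2)
\ge\delta^2M^2/8.$$
With \eqref{fourier} this gives $\sum\Lambda(x+y)\gg\delta^2M^2$.
Proper prime powers contribute only $O(MZ^{1/2}\log Z)=o(M^2)$.
\end{proof}

Adjacency defines a regular bipartite graph between the $Q/2$ even
classes and the $Q/2$ odd classes. The {\em density} of a set of classes
of one parity is its size divided by $Q/2$. Put
$$G(\rho)=\frac{3\rho}2+\frac{\sqrt\rho}3,\qquad\text{so that}\qquad
G'(\rho)=\frac32+\frac1{6\sqrt\rho}.$$

\begin{lemma}\label{Lclass}
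{\rm(i)} If $r,r'$ have the same parity, the classes adjacent to both
have density at least
$\gamma:=\prod_{3\le p\le w}(1-2/p)\gg(\log w)^{-2}$.

{\rm(ii)} If $\sR$ has density $\rho>0$, the classes adjacent to some
member of $\sR$ have density at least $\max\{\rho,1/G'(\rho)\}$.
\end{lemma}

\begin{proof}
Part (i) follows from the Chinese remainder theorem and Mertens' theorem.
The bound $\rho$ in (ii) follows from regularity.

For the other bound, identify the classes of each parity with
$\mathbb Z/q\mathbb Z$, where $q=Q/2$. The function
$$F(s)=\frac q{\varphi(q)}\cdot\frac{\#\{r\in\sR:r\sim s\}}{|\sR|}$$
has average $1$, so its support has density at least $1/\avg F^2$.
Let $c_\xi=\avg_{r\in\sR}e^{2\pi ir\xi/q}$. Then $|c_\xi|\le1$ and
$\sum_\xi|c_\xi|^4\le\sum_\xi|c_\xi|^2=1/\rho$.
If $\xi$ has additive order $d$, the formula for Ramanujan sums shows
that the Fourier coefficient of $F$ at $\xi$ has modulus
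$|c_\xi|/\varphi(d)$. There are $\varphi(d)$ such $\xi$. Separating
$d=1,3$ and applying Cauchy's inequality to the rest, we get
$$\avg F^2\le1+\frac24+\rho^{-1/2}
\Bigl(\sum_{d\mid q,\ d>3}\varphi(d)^{-3}\Bigr)^{1/2}.$$
Now $\sum_{p\ge5}(p-1)^{-3}\le4^{-3}+6^{-3}+\frac18\sum_{j\ge5}j^{-3}
<0.0242$, so the sum over $d$ is at most $\frac98(e^{0.0242}-1)<\frac1{36}$.
Hence $\avg F^2\le G'(\rho)$.
\end{proof}

\section{Early and late terms}

Define the {\em excess} at time $n$ by
$$E(n)=|A_n\cap(n,\infty)|=|[1,n]\setminus A_n|.$$
Fix $5/8<\theta<1$. Throughout this section $N$ is large, and $D$ is an
integer with
\begin{equation}\label{hyp}
N^\theta\le D\le N,\qquad E(n)\le D\quad\text{for all }n\le N.
\end{equation}
We apply Section 3 with $Z=N\log^3N$ and a fixed $\kappa\in(5/8,\theta)$.
Implied constants may depend on $\theta$.

\begin{lemma}\label{Lwindow}
If $1\le m\le n\le N$ and $X\subseteq[1,m]\setminus A_n$, then
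$|\Gamma(X)\cap(m,n]|\le3D$.
\end{lemma}

\begin{proof}
At most $D$ integers in $(m,n]$ belong to $A_m$, and at most $D$ lie
outside $A_n$. Any other element of $\Gamma(X)\cap(m,n]$ is a term $a(j)$
with $m<j\le n$. By \eqref{greedy} its successor lies in
$[1,m]\setminus A_m$, a set of size at most $D$.
\end{proof}

For integers $L\ge D$, put
$$E^+(L)=\max_{n\le N}|A_n\cap(n+L,\infty)|,\qquad
E^-(L)=\max_{n\le N}|[1,n-L]\setminus A_n|.$$
Both are nonincreasing in $L$. Let $L_0=\lceil D\log^2N\rceil$.

\begin{lemma}\label{Lpoint}
$E^+(L_0)=E^-(L_0)=0$.
\end{lemma}

\begin{proof}
Suppose that $n<N$ and $a(n)\le n+L_0$. By (F1), $a(n)$ has more than $D$
neighbors in $(n,n+L_0]$. One of them is outside $A_n$, so
$a(n+1)\le n+L_0$. Induction gives $E^+(L_0)=0$.
An element of $[1,n-L_0]\setminus A_n$ would have more than $3D$
neighbors in $(n-L_0,n]$, contrary to Lemma \ref{Lwindow}.
\end{proof}

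\begin{lemma}\label{Ltail}
For $L\ge D$ we have $E^\pm(L)\ll D(D/L)^9+\log^4N$.
\end{lemma}

\begin{proof}
We may assume $L<L_0$. Apply Lemmas \ref{Lwindow} and \ref{Lsieve} with
$J=(n-L,n]$ to the positive integers in $(n-2L,n-L]\setminus A_n$, if
there are any. This gives
$$E^-(L)\le E^-(2L)+O(D(D/L)^9+\log N).$$
Iterating until the argument reaches $L_0$, we get
$E^-(L)\ll D(D/L)^9+\log^2N$.

For $E^+$ we count the $j<n$ with $a(j+1)>n+L$. At most $E^+(2L)+1$ of
them have $j\le n-L$. At most $E^+(2L)$ have $a(j)>n+2L$. At most
$E^-(L)$ have $j>n-L$ and $a(j)\le n-2L$. For the remaining $j$, the
terms $a(j)$ form a set $X\subseteq(n-2L,n+2L]$. By \eqref{greedy},
$\Gamma(X)\cap(n,n+L]$ is contained in $A_n$, so it has at most $D$
elements. Lemma \ref{Lsieve} bounds $|X|$, and we obtain
$$E^+(L)\le2E^+(2L)+O(D(D/L)^9+\log^2N).$$
Iteration completes the proof, because $L_0/L\ll\log^2N$.
\end{proof}

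\section{An asymptotic formula}

Our main result is the following.

\begin{theorem}\label{T2}
For every $\varepsilon>0$, $a(n)=n+O_\varepsilon(n^{5/8+\varepsilon})$.
\end{theorem}

\paragraph{Remark.}
We show that the excess cannot set a large record. Apart from a few
steps, each class modulo $Q$ is used up from below, and the sequence
moves to an adjacent class that is furthest behind. Consider the gap
between the leading terms of one parity and the trailing class of the
other. Lemma \ref{Lkey} shows that this gap can persist only if more than
half of the classes are near each of its ends. By counting terms, it must
then be small, or smaller than the gap with the parities exchanged.
So the larger gap shrinks, and the record cannot be reached. The last
step is a Lyapunov function argument of the kind used for the stability
of queues.

\medskip
Fix $5/8<\theta<1$, and suppose that \eqref{hyp} holds. Let $R$ be an
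integer that is large in terms of $\theta$, and let $N$ be large in terms
of $R$. {\em Implied constants do not depend on $R$ or $N$.} Put
$$\delta=R^{-16},\quad w=\delta^{-5},\quad
\ell=Q\Bigl\lfloor\frac D{QR^3}\Bigr\rfloor,\quad
L=R^4\ell,\quad K=3R^5.$$
Then $\ell\asymp D/R^3$ and $\gamma\gg(\log R)^{-2}$, and Lemma
\ref{Ltail} gives
\begin{equation}\label{tail}
E^\pm(L)\ll R^{-6}\ell.
\end{equation}
If $N\le2R^5\ell$, let $x_0=n_0=0$. Otherwise let
$x_0=(\lfloor N/\ell\rfloor-R^5)\ell$ and $n_0=x_0+L$. In both cases
$n_0\le N$, $N+L\le x_0+K\ell$, and
\begin{equation}\label{base}
|[1,x_0]\setminus A_{n_0}|\ll R^{-6}\ell.
\end{equation}

The integers in $(x_0+i\ell,x_0+(i+1)\ell]$ have {\em level} $i$.
The {\em cell} $(i,r)$ consists of the $\ell/Q$ integers of level $i$ in
class $r$. It is {\em open} at time $n$ if at least $\delta\ell/Q$ of its
elements lie outside $A_n$, and {\em closed} otherwise. Let $f_r(n)$ be
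the least $i\in[0,K)$ for which $(i,r)$ is open at time $n$, or $K$ if
there is no such $i$. Put
$$m_s(n)=\min_{r\sim s}f_r(n).$$
The functions $f_r$ and $m_s$ are nondecreasing.

Let $2\le n\le N$, let $a(n-1)$ lie in class $s$, and let $a(n)$ lie in
the cell $(i,r)$. Call $n$ {\em regular} if
$$r\sim s\quad\text{and}\quad i=f_r(n)=m_s(n)<K.$$
All other indices are {\em irregular}. No cell closes at a regular time,
since the cell of $a(n)$ is still open. Call $n$ {\em steady} if
$n,n+1,n+2$ are regular and $a(n)$, $a(n+2)$ have the same level.
If $n$ is steady and $a(n)$, $a(n+1)$ lie in the cells $(j,s)$, $(i,r)$,
it follows that
\begin{equation}\label{steady}
j=f_s(n)=m_r(n),\qquad i=f_r(n)=m_s(n).
\end{equation}

\begin{lemma}\label{Lreg}
{\rm(i)} There are $O(R^{-6}\ell)$ irregular $n\le N$ with $a(n)>x_0$.

{\rm(ii)} All but $O(\ell)$ of the indices in $(n_0,N]$ are steady.
\end{lemma}

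\begin{proof}
(i) Among the $n\le N$ with $a(n)>x_0$, discard those for which
\begin{itemize}
\item $n=1$ or $a(n)\le w$; or
\item $a(n)$ or $a(n-1)$ exceeds $N+L$; or
\item $n\le x_0-L$; or
\item $n>x_0-L$ and $a(n-1)\le x_0-2L$.
\end{itemize}
There are at most $w+3E^+(L)+E^-(L)+2\ll R^{-6}\ell$ of these, by
\eqref{tail}. For the others, the class $s$ of $a(n-1)$ is adjacent to
the class $r$ of $a(n)$, the level of $a(n-1)$ is in $[-K,K)$, and the
level $i$ of $a(n)$ is in $[0,K)$. Discard also the at most
$KQ(\delta\ell/Q+1)$ indices $n$ for which the cell of $a(n)$ is closed
at time $n$. Now $m_s(n)\le f_r(n)\le i$, so $n$ is regular unless
$m_s(n)<i$.

Fix $i$ and the cell of $a(n-1)$, and consider the remaining indices with
these data and with $m_s(n)<i$. Let $X$ be the set of their terms
$a(n-1)$. At the last of these times, some cell $(i',r')$ with
$0\le i'<i$ and $r'\sim s$ is open. Let $Y$ be the set of its elements
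that are then unused. By \eqref{greedy}, $X+Y$ contains no prime, so
Lemma \ref{Lmix} gives $|X|<\delta\ell/Q$. Summing over the at most
$2K^2Q$ choices of data gives $2K^2\delta\ell\ll R^{-6}\ell$ indices.

(ii) By (i) and \eqref{base}, the number $B$ of irregular indices in
$(n_0,N]$ is $O(R^{-6}\ell)$. Suppose that $n,n+1,n+2$ are regular, and
let $s,r$ be the classes of $a(n),a(n+1)$. The level of $a(n+2)$ is
$m_r(n)$, which is at most the level $f_s(n)$ of $a(n)$.

Fix $k\in[1,K)$, and follow the terms of each parity separately during
$(n_0,N]$. We have just shown that they enter the set of integers of
level at least $k$ at most $3B$ times in all. They therefore leave it at
most $3B+2$ times. If $n,n+1,n+2$ are regular but $n$ is not steady, then
the passage from $a(n)$ to $a(n+2)$ is such an exit for some $k$.
Hence $O(K(B+1))=O(\ell)$ indices are not steady.
\end{proof}

Let $b$ be a parity and $b'$ the opposite parity. Define
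$$u_b(n)=\min_{r\text{ of parity }b}f_r(n),\qquad
U_b(n)=\max_{s\text{ of parity }b'}m_s(n),$$
$$\Phi_b(n)=U_b(n)-u_{b'}(n),\qquad t(n)=(n-x_0)/\ell.$$
If $j\le n$ is regular and $a(j)$ has parity $b$, its level is at most
$U_b(n)$.

\begin{lemma}\label{Lcount}
For $n_0\le n\le N$, with averages over the classes $r$ of parity $b$,
$$\avg_r f_r(n)-O(1)\le t(n)\le\avg_r\min\{f_r(n),U_b(n)\}+O(1).$$
In particular,
\begin{equation}\label{between}
u_b(n)-O(1)\le t(n)\le U_b(n)+O(1),\qquad \gamma U_b(n)\le t(n)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{base} and the alternation of parity, $A_n$ contains
$t(n)\ell/2+O(\ell)$ integers of parity $b$ above $x_0$. At least
$(1-\delta)f_r(n)\ell/Q$ of them lie in class $r$. Since $\delta K\le1$,
this gives the first inequality. Those of class $r$ with regular index
have levels between $0$ and $\min\{f_r(n),U_b(n)\}$. With
Lemma \ref{Lreg}(i), this gives the second. The last assertion holds
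because $f_r(n)\ge U_b(n)$ for every $r$ adjacent to a class $s$ with
$m_s(n)=U_b(n)$, and these $r$ have density at least $\gamma$.
\end{proof}

\begin{lemma}\label{Lkey}
Let $n_1\ge n_0$ and $n_2=n_1+R\ell\le N$, and put $H=U_b(n_2)-U_b(n_1)$.
Suppose that
$$H\ge R/500,\qquad u_{b'}(n_2)-u_{b'}(n_1)\le1.005H.$$
Then $H\ll R$ and
$0.502\,\Phi_b(n_1)\le0.498\,\Phi_{b'}(n_1)+O(R)$.
\end{lemma}

\begin{proof}
Write $k_i=U_b(n_i)$ and $v_i=u_{b'}(n_i)$ for $i=1,2$.
For $k_1<k\le k_2$, define
\begin{align*}
\sR_k&=\{r\text{ of parity }b':\ m_r(n)\ge k,\ f_r(n)\le v_2
\text{ for some }n\in(n_1,n_2]\},\\
\sS_k&=\{s\text{ of parity }b:\ f_s(n)>k,\ m_s(n)\le v_2
\text{ for some }n\in(n_1,n_2]\}.
\end{align*}
Let $\rho_k$ and $\sigma_k$ be their densities, and put
$\Sigma_k=\sum_{k\le j<k_2}\sigma_j$. We need three properties.

\medskip\noindent(P1) {\em Every class adjacent to a member of $\sR_{k+1}$
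lies in $\sS_k$.} Indeed, $s\sim r$ implies $f_s(n)\ge m_r(n)$ and
$m_s(n)\le f_r(n)$.

\medskip\noindent(P2) {\em $\sigma_k\ge\gamma$ for $k_1<k<k_2$.}
Choose $r,r'$ of parity $b'$ with $m_r(n_2)=k_2$ and $f_{r'}(n_2)=v_2$.
Every class adjacent to both lies in $\sS_k$, and Lemma \ref{Lclass}(i)
applies.

\medskip\noindent(P3) {\em $\Sigma_k\ll R$, and
$\Sigma_k\le1.005H\rho_k+C$ for a constant $C>0$ independent of $R$.}
The cells $(j,s)$ with $k\le j<k_2$ and $s\in\sS_j$ contain
$\Sigma_k\ell/2$ integers. Each of these cells is closed at some time
$n'\le n_2$ with $m_s(n')\le v_2$. So, with at most $\delta K\ell\le\ell$
exceptions, these integers are terms $a(n)$ with $n\le n_2$ and
$m_s(n)\le v_2$. If $n\le n_1$ then $n$ is irregular, because
$j>U_b(n_1)$. By Lemma \ref{Lreg}, after $O(\ell)$ further exceptions all
the indices $n$ are steady and lie in $(n_1,n_2]$. This gives
$\Sigma_k\ll R$.

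For such an $n$, let $(i,r)$ be the cell of $a(n+1)$. By \eqref{steady},
$m_r(n)=j\ge k$ and $v_1\le i=f_r(n)=m_s(n)\le v_2$. Thus $r\in\sR_k$.
The successors are distinct, so
$$\Sigma_k\ell/2\le(v_2-v_1+1)\rho_k\ell/2+O(\ell),$$
which proves (P3).

\medskip
Put $y_k=(\Sigma_k-C)/(1.005H)$, so that $y_k\le\rho_k$. Consider the
integers $k$ with $k_1+1<k\le k_2-H/1000$. There are at least $0.998H$ of
them. Since $\gamma H\gg R/\log^2R$ is large, (P2) gives
$y_k\ge\gamma/2000$ for these $k$. Also $0\le y_{k-1}-y_k\le1/H$, so
$$\frac{G'(y_{k-1})}{G'(y_k)}\ge\sqrt{\frac{y_k}{y_{k-1}}}\ge0.999.$$
By (P1) and Lemma \ref{Lclass}(ii),
$\sigma_{k-1}\ge1/G'(\rho_k)\ge1/G'(y_k)$. As $G$ is concave,
$$G(y_{k-1})-G(y_k)\ge G'(y_{k-1})\frac{\sigma_{k-1}}{1.005H}
\ge\frac{0.999}{1.005H}.$$
Summing over $k$ gives $G(y_{k_1+1})>0.99>G(0.502)$. Hence
$$\rho_{k_1+1}\ge y_{k_1+1}>0.502.$$
In particular $H\ll\Sigma_{k_1+1}\ll R$.

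Every $r\in\sR_{k_1+1}$ has $f_r(n_1)\le v_2$. The classes $s$ adjacent
to members of $\sR_{k_1+1}$ also have density greater than $0.502$, and
they satisfy $f_s(n_2)>k_1$. Lemma \ref{Lcount} therefore gives
\begin{align*}
t(n_1)&\le0.502\,v_2+0.498\,U_{b'}(n_1)+O(1),\\
t(n_2)&\ge0.502\,k_1+0.498\,u_b(n_1)-O(1).
\end{align*}
Since $t(n_2)=t(n_1)+R$ and $v_2=v_1+O(R)$, subtraction finishes the
proof.
\end{proof}

Let $c=1/400$ and $\tau=t(N)$, and define
\begin{align*}
\Psi_b(n)&=(1+2c)U_b(n)-u_{b'}(n)-c\,t(n)-c\tau\\
&=\Phi_b(n)+2c\,(U_b(n)-t(n))-c\,(\tau-t(n)).
\end{align*}
For $n_0\le n\le N$, \eqref{between} gives
$-O(1)\le U_b(n)-t(n)\le\Phi_b(n)+O(1)$, and so
\begin{equation}\label{compare}
\Phi_b(n)-O(1)\le\Psi_b(n)+c\,(\tau-t(n))\le1.005\,\Phi_b(n)+O(1).
\end{equation}

\begin{lemma}\label{Lpsi}
$\Psi_b(n)\le R^2$ for both parities $b$ and all $n\in[n_0,N]$.
\end{lemma}

\begin{proof}
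First let $n\le n_0+R\ell$. If $x_0=0$, then \eqref{between} gives
$\Psi_b(n)\le2U_b(n)\ll R\log^2R$. Otherwise $t(n)\le R^4+R$ and
$\tau\ge R^5$, so $\Psi_b(n)\le O(R^4\log^2R)-cR^5<0$. The bound holds in
both cases.

Suppose that the first failure, for either parity, occurs at time $n_2$
and for parity $b$. Then $n_1=n_2-R\ell>n_0$ and
$\Psi_b(n_2)>\Psi_b(n_1)$. With $H=U_b(n_2)-U_b(n_1)$, this says
$$1.005H>u_{b'}(n_2)-u_{b'}(n_1)+R/400.$$
As $u_{b'}$ is nondecreasing, Lemma \ref{Lkey} applies. It gives $H\ll R$,
and hence
\begin{equation}\label{near}
\Psi_b(n_1)\ge\Psi_b(n_2)-1.005H\ge R^2-O(R).
\end{equation}
Since $\Psi_{b'}(n_1)\le R^2$, it follows from \eqref{compare} that
$\Phi_{b'}(n_1)\le1.005\,\Phi_b(n_1)+O(R)$. The second conclusion of
Lemma \ref{Lkey} now becomes
$$0.502\,\Phi_b(n_1)\le0.50049\,\Phi_b(n_1)+O(R).$$
Thus $\Phi_b(n_1)\le O(R)$. By \eqref{compare}, $\Psi_b(n_1)\le O(R)$,
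which contradicts \eqref{near} for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Continue to assume \eqref{hyp}. Lemma \ref{Lpsi} at $n=N$, together with
$u_{b'}(N)\le\tau+O(1)$, gives $U_b(N)\le\tau+O(R^2)$ for both parities.
So $a(n)\le N+O(R^2\ell)$ for every regular $n\le N$. By
Lemma \ref{Lreg}(i),
$$E(N)\ll R^2\ell\le D/R.$$
With $R$ fixed and large enough, we have shown that \eqref{hyp} implies
$E(N)<D$ for all large $N$.

Taking $D=E(N)$, we see that only finitely many $N$ satisfy
$E(N)=\max_{n\le N}E(n)\ge N^\theta$. Therefore
$\max_{n\le N}E(n)\le N^\theta$ for all large $N$.
Now apply Lemma \ref{Lpoint} with $D=\lceil N^\theta\rceil$. Since
$a(N)\in A_N\setminus A_{N-1}$, it gives
$|a(N)-N|\ll N^\theta\log^2N$. As $\theta\in(5/8,1)$ was arbitrary, the
theorem follows.
\end{proof}

\section{Generalizations}

Theorems \ref{T1} and \ref{T2} remain true if the sequence starts with
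any finite list of distinct positive integers and follows the greedy rule
from then on. Property \eqref{greedy} and the alternation of parity then
fail for at most finitely many indices. This adds $O(1)$ to the counts in
Lemmas \ref{Lmiss}, \ref{Lwindow}, \ref{Ltail}, \ref{Lreg}(i) and
\ref{Lcount}, which the error terms absorb. The induction in
Lemma \ref{Lpoint} starts at the end of the list.

The exponent $5/8$ comes only from (F3). The other inputs need only
$\kappa>7/12$, and the proof of Lemma \ref{Lmix} works for any sieving
limit $z\to\infty$ with $z=x^{o(1)}$. So if (F3) holds for such a $z$
with $5/8$ replaced by some $\beta\ge7/12$, then
$a(n)=n+O(n^{\beta+\varepsilon})$. The preprint
[Matom\"aki et al.\ 2026] proves Gowers uniformity of $\Lambda$ minus its
Cram\'er model in all intervals of length $x^{3/5+\varepsilon}$. Granting
that result, whose $U^2$ case controls the exponential sums in (F3), one
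may take $\beta=3/5$.

In the other direction, $a(n)+a(n+1)$ is prime, so a bound
$a(n)=n+O(n^\beta)$ implies that the gaps between primes up to $x$ are
$O(x^\beta)$. In particular $a(n)-n$ is unbounded. We do not know its
true order of magnitude.

\section*{References}

\begin{description}
\item[{[Applegate et al.\ 2015]}]
D. L. Applegate, H. Havermann, R. G. Selcoe, V. Shevelev,
N. J. A. Sloane and R. Zumkeller, The Yellowstone permutation,
{\em J. Integer Seq.} {\bf 18} (2015), Article 15.6.7.

\item[{[Chen et al.\ 2021]}]
H.-B. Chen, H.-L. Fu and J.-Y. Guo, Hamiltonicity in prime sum graphs,
{\em Graphs Combin.} {\bf 37} (2021), 209--219.

\item[{[Filz 1982]}]
A. Filz, Problem 1046, {\em J. Recreational Math.} {\bf 14} (1982), 64.

\item[{[Halberstam and Richert 1974]}]
H. Halberstam and H.-E. Richert, {\em Sieve Methods},
Academic Press, London, 1974.

\item[{[Huxley 1972]}]
M. N. Huxley, On the difference between consecutive primes,
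{\em Invent. Math.} {\bf 15} (1972), 164--170.

\item[{[Lagarias et al.\ 2002]}]
J. C. Lagarias, E. M. Rains and N. J. A. Sloane, The EKG sequence,
{\em Experiment. Math.} {\bf 11} (2002), 437--446.

\item[{[Lavrik 1961]}]
A. F. Lavrik, The number of $k$-twin primes lying on an interval of a
given length, {\em Dokl. Akad. Nauk SSSR} {\bf 136} (1961), 281--283.

\item[{[Matom\"aki et al.\ 2023]}]
K. Matom\"aki, X. Shao, T. Tao and J. Ter\"av\"ainen, Higher uniformity
of arithmetic functions in short intervals I. All intervals,
{\em Forum Math. Pi} {\bf 11} (2023), e29.

\item[{[Matom\"aki et al.\ 2026]}]
K. Matom\"aki, M. Pandey, J. Pliego, J. Ter\"av\"ainen and M. Wang,
Higher order uniformity of the primes and cancellation of the M\"obius
function in shorter intervals, arXiv:2610.09567.

\item[{[Mikawa 1992]}]
H. Mikawa, On prime twins in arithmetic progressions,
{\em Tsukuba J. Math.} {\bf 16} (1992), 377--387.

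\item[{[OEIS]}]
OEIS Foundation, {\em The On-Line Encyclopedia of Integer Sequences},
entry A055265, {\tt https://oeis.org/A055265}.

\item[{[Romanoff 1934]}]
N. P. Romanoff, \"Uber einige S\"atze der additiven Zahlentheorie,
{\em Math. Ann.} {\bf 109} (1934), 668--678.

\item[{[Shang et al.\ 2025]}]
W. Shang, B. Li and S. Zhang, An infinite version of prime circles,
{\em Graphs Combin.} {\bf 41} (2025).

\item[{[She 2026]}]
Y.-F. She, Hamiltonicity in graphs defined by primes and primitive
elements, arXiv:2609.19114.
\end{description}

\end{document}
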